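\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, tikz, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\idiam}{\operatorname{idiam}}

\begin{document}

\title{{\bf Inversion diameter and signed chromatic number\\ of planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To invert a set of vertices of an oriented graph is to reverse all arcs with both ends in that set. The inversion diameter of a graph is the least $t$ such that any of its orientations can be turned into any other by $t$ inversions. Havet, H\"orsch and Rambaud asked for its largest value on planar graphs. This question is closely tied to an older one, namely how many colors are needed for homomorphisms of 2-edge-colored and of signed planar graphs.

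We prove that every 2-edge-colored planar graph maps to one graph on 32 vertices, whose vertices are the vectors of odd weight in $\F^6$ and whose edge colors are scalar products. We deduce that the largest inversion diameter of a planar graph is exactly 6. We also lower the upper bound on the chromatic number of 2-edge-colored planar graphs from 80 to 32, and the one for signed planar graphs from 40 to 16. All these results hold for $K_5$-minor-free graphs as well.
\end{abstract}

\section{Introduction and statement of results}

Graphs are finite and simple, unless they are called multigraphs. A \textit{2-edge-colored graph} is a pair $(G,\pi)$, where $G$ is a graph and $\pi$ is any map from $E(G)$ to the field $\F=\{0,1\}$. A \textit{homomorphism} of $(G,\pi)$ to $(H,\tau)$ is a map $\phi:V(G)\to V(H)$ such that, for each edge $uv$ of $G$:

\begin{itemize}
\item[$(i)$] $\phi(u)\phi(v)$ is an edge of $H$, and
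\item[$(ii)$] $\tau(\phi(u)\phi(v))=\pi(uv)$.
\end{itemize}

The \textit{chromatic number} $\chi_2(G,\pi)$ is the least order of a 2-edge-colored graph to which $(G,\pi)$ has a homomorphism. Given $s:V(G)\to\F$, the \textit{switching} of $\pi$ by $s$ is the coloring
$$\pi^s(uv)=\pi(uv)+s(u)+s(v).$$
A 2-edge-colored graph considered up to switching is a \textit{signed graph}. Its \textit{signed chromatic number} $\chi_s(G,\pi)$, introduced by Naserasr, Rollov\'a and Sopena~\cite{NRS15}, is the minimum of $\chi_2(G,\pi^s)$ over all $s$. For a family $\mathcal{F}$ of graphs, $\chi_2(\mathcal{F})$ and $\chi_s(\mathcal{F})$ are the largest values taken on 2-edge-colorings of members of $\mathcal{F}$. We write $\mathcal{P}$ for the family of planar graphs and $\mathcal{K}$ for the larger family of $K_5$-minor-free graphs.

Alon and Marshall~\cite{AM} proved that $\chi_2(\mathcal{P})\le 80$. Their argument, like that of Raspaud and Sopena~\cite{RS} for oriented graphs, starts from Borodin's acyclic 5-coloring of planar graphs~\cite{Borodin}. The same method gave $\chi_s(\mathcal{P})\le 48$ in~\cite{NRS15}, which Ochem, Pinlou and Sen~\cite{OPS} reduced to 40. To our knowledge, the following bounds have not been improved since.

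\begin{theorem}[Alon and Marshall, 1998; Ochem, Pinlou and Sen, 2017]\label{th old chromatic}
We have $20\le\chi_2(\mathcal{P})\le 80$ and $10\le\chi_s(\mathcal{P})\le 40$.
\end{theorem}

Two-edge-colorings also arise when two orientations of one graph are compared. The \textit{inversion} of a vertex set $X$ in an oriented graph reverses every arc whose two ends lie in $X$. This operation was introduced for tournaments by Belkhechine, Bouaziz, Boudabbous and Pouzet~\cite{BBBP}. The \textit{inversion diameter} $\idiam(G)$ of a graph $G$ is the least $t$ such that each orientation of $G$ can be transformed into each other orientation by at most $t$ inversions. Again, $\idiam(\mathcal{F})$ is the largest value on the family $\mathcal{F}$. Havet, H\"orsch and Rambaud~\cite{HHR} defined this parameter, obtained the following bounds, and asked for the exact value.

\begin{theorem}[Havet, H\"orsch and Rambaud, 2024]\label{th old inversion}
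We have $5\le\idiam(\mathcal{P})\le 12$.
\end{theorem}

They also showed that graphs of treewidth $k$ have inversion diameter at most $2k$, and Wang, Wang, Yang and Lu~\cite{WWYL} showed that this is tight. More recently, Arana, Bellitto, Buffi\`ere, Chuet, Pierron and Reinald~\cite{ABBCPR} brought homomorphisms of 2-edge-colored graphs to bear on the problem. They bounded the inversion diameter by a linear function of the acyclic chromatic number, and they raised the lower bound for planar graphs to 6. We know of no earlier upper bound that matches it.

We treat both problems with a single target graph. Let $\one$ be the all-ones vector and let $x\cdot y$ be the usual scalar product over $\F$. Define the 2-edge-colored graph $\Omega$ as follows. Its vertices are the 32 vectors of $\F^6$ with an odd number of ones. Two of them, $x$ and $y$, are adjacent when $x+y\notin\{0,\one\}$, and the edge $xy$ then has color $x\cdot y$.

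\begin{theorem}\label{th target}
Every 2-edge-colored $K_5$-minor-free graph, and in particular every 2-edge-colored planar graph, has a homomorphism to $\Omega$.
\end{theorem}

This settles the question of Havet, H\"orsch and Rambaud.

\begin{theorem}\label{th inversion}
Any orientation of a $K_5$-minor-free graph can be transformed into any other by six inversions, and for some planar graph five inversions do not suffice. That is,
$$\idiam(\mathcal{P})=\idiam(\mathcal{K})=6.$$
\end{theorem}

The new part of Theorem~\ref{th inversion} is the upper bound. The lower bound is due to~\cite{ABBCPR}, and we include a short proof of it so that the theorem can be checked here in full.

Theorem~\ref{th target} also divides both upper bounds of Theorem~\ref{th old chromatic} by $5/2$. We do not determine these two chromatic numbers exactly.

\begin{theorem}\mbox{}\label{th chromatic}
\begin{enumerate}[{\rm (a)}]
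\item $\chi_2(\mathcal{P})\le\chi_2(\mathcal{K})\le 32$.
\item $\chi_s(\mathcal{P})\le\chi_s(\mathcal{K})\le 16$.
\end{enumerate}
\end{theorem}

Our proof of the upper bounds has a point in common with the work of Nandy, Sen and Sopena~\cite{NSS} on oriented cliques. It is the fact that underlies their relative cliques: a short path of the right type forces its ends to have different images, whatever happens to its internal vertices. In~\cite{NSS} such paths are obstructions to coloring. Here we insert them on purpose. We replace each edge by a path of length 2, which carries its color, together with a path of length 4, which keeps its ends apart, and afterwards we ignore the internal vertices. Our proof of the lower bound takes from~\cite{NSS} the idea of splitting the neighbors of a dominating vertex by the type of their adjacency, each type inducing an outerplanar graph. In~\cite{NSS} this leads from the outerplanar value 7 to the planar value 15. Here it leads from dimension 4 to dimension 6.

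Acyclic colorings are not used. The deep ingredient that replaces them is the theorem of Dvo\v{r}\'ak, Kawarabayashi and Kr\'al'~\cite{DKK} on six disjoint $T$-joins, an extension of the Four Color Theorem that builds on work of Guenin. The translation of $T$-join packings into homomorphisms of signed graphs is due to Guenin and to Naserasr, Rollov\'a and Sopena~\cite{NRS13}; see~\cite{CNS} for a survey. A replacement of edges by signed 4-cycles is used in~\cite{NRS15} to encode ordinary colorings. Our contribution is the observation that a 6-cycle split into unequal parts makes the packing theorem apply to every 2-edge-colored planar graph, and that the resulting target is described by a scalar product in dimension 6.

Section~\ref{sec prelim} collects notation and the results that we quote. Theorems~\ref{th target}, \ref{th inversion} and~\ref{th chromatic} are proved in Sections~\ref{sec target}, \ref{sec inversion} and~\ref{sec chromatic}, in this order. Section~\ref{sec conclusion} describes what remains open.

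\section{Preliminaries}\label{sec prelim}

The \textit{weight} $|x|$ of a vector $x\in\F^t$ is its number of ones, and $x$ is \textit{odd} or \textit{even} according to its weight. Thus
$$x\cdot x=x\cdot\one\equiv|x|\pmod 2.$$
We denote the standard basis by $e_1,\dots,e_t$, and we put $z^\perp=\{y\in\F^t: y\cdot z=0\}$. For a 2-edge-colored graph $(G,\pi)$ and a set or subgraph $S$ of edges, $\pi(S)$ is the sum in $\F$ of the colors of these edges.

A \textit{$t$-representation} of $(G,\pi)$ is a map $x:V(G)\to\F^t$ such that $x(u)\cdot x(v)=\pi(uv)$ for every edge $uv$. Adjacent vertices may receive the same vector. The next lemma is the usual algebraic description of inversions (see~\cite{HHR}).

\begin{lemma}\label{lem representation}
We have $\idiam(G)\le t$ if and only if $(G,\pi)$ has a $t$-representation for every $\pi:E(G)\to\F$.
\end{lemma}

\begin{proof}
Given two orientations of $G$, let $\pi(e)=1$ exactly when they differ on $e$. Every $\pi$ arises in this way. A sequence $X_1,\dots,X_t$ of possibly empty vertex sets corresponds to the map $x:V(G)\to\F^t$ with $x(v)_i=1$ exactly when $v\in X_i$. Inverting these sets reverses the edge $uv$ once for each $i$ with $u,v\in X_i$. So the direction of $uv$ changes in the end if and only if $x(u)\cdot x(v)=1$.
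\end{proof}

Let $T$ be a set of vertices of a multigraph $M$, with $|T|$ even. A \textit{$T$-join} is a set of edges that has odd degree at the vertices of $T$ and even degree at all other vertices. A \textit{$T$-cut} is the set of edges between $A$ and $V(M)\setminus A$, for some $A$ with $|A\cap T|$ odd. The following is Theorem~1 of~\cite{DKK}.

\begin{theorem}[Dvo\v{r}\'ak, Kawarabayashi and Kr\'al', 2016]\label{th DKK}
Let $M$ be a plane multigraph and let $T\subseteq V(M)$ have even size. If the sizes of all $T$-cuts have the same parity and are at least six, then $M$ has six pairwise disjoint $T$-joins.
\end{theorem}

We need a special case of its dual form, which is known~\cite{NRS13}. We give the short derivation.

\begin{lemma}\label{lem packing}
Let $(H,\tau)$ be a 2-edge-colored graph, where $H$ is connected, bridgeless, planar and bipartite, and has no cycle of length less than six. Then there are maps $f_1,\dots,f_6:V(H)\to\F$ such that the six sets
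$$E_i=\{uv\in E(H):\ \tau(uv)+f_i(u)+f_i(v)=1\}$$
are pairwise disjoint.
\end{lemma}

\begin{proof}
Embed $H$ in the plane, let $M$ be its dual multigraph, and identify the edges of $M$ with those of $H$. Write $\partial R$ for the set of edges on the boundary of a face $R$, and let $T$ be the set of faces with $\tau(\partial R)=1$.

Let $A$ be a set of faces and let $Z$ be the set of edges of $M$ between $A$ and its complement. Then $Z$ is the sum modulo 2 of the sets $\partial R$ with $R\in A$. Hence $Z$ is an edge-disjoint union of cycles of $H$, and $\tau(Z)\equiv|A\cap T|\pmod 2$. Taking all faces for $A$ shows that $|T|$ is even. If $Z$ is a $T$-cut, then $\tau(Z)=1$, so $Z$ is not empty. All cycles of $H$ have even length at least six, so $|Z|$ is even and at least six.

By Theorem~\ref{th DKK}, $M$ has pairwise disjoint $T$-joins $E_1,\dots,E_6$. Let $\tau_i$ be obtained from $\tau$ by changing the color of every edge of $E_i$. Since $E_i$ is a $T$-join, $\tau_i(\partial R)=0$ for every face $R$. Face boundaries generate the cycle space of $H$, so $\tau_i(C)=0$ for every cycle $C$. Fix a vertex $r$ and let $f_i(v)$ be the sum of $\tau_i$ along any path from $r$ to $v$. This is well defined, and $\tau_i(uv)=f_i(u)+f_i(v)$ for every edge $uv$. Therefore $\tau(uv)+f_i(u)+f_i(v)=1$ exactly on $E_i$.
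\end{proof}

The \textit{Wagner graph} $W$ is the cubic graph obtained from a cycle of length 8 by joining opposite vertices. A graph is obtained by \textit{pasting} $G_1$ and $G_2$ along a complete graph $K$ if it equals $G_1\cup G_2$ and $G_1\cap G_2=K$.

\begin{theorem}[Wagner, 1937~\cite{Wagner}]\label{th Wagner}
Every edge-maximal $K_5$-minor-free graph on at least four vertices can be built from plane triangulations and copies of $W$ by repeated pasting along copies of $K_2$ and $K_3$.
\end{theorem}

\section{Proof of Theorem~\ref{th target}}\label{sec target}

We begin with planar graphs. The main step is to encode the colors of the edges by Hamming distances in $\F^6$.

\begin{lemma}\label{lem distance}
Let $(G,\pi)$ be a connected 2-edge-colored planar graph. There is a map $\psi$ from $V(G)$ to the odd vectors of $\F^6$ such that, for every edge $uv$,
$$|\psi(u)+\psi(v)|=\begin{cases}2&\text{if }\pi(uv)=0,\\ 4&\text{if }\pi(uv)=1.\end{cases}$$
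\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Build a graph $H$ by replacing each edge $uv$ of $G$ with two paths from $u$ to $v$, a path $S_{uv}$ of length 2 and a path $L_{uv}$ of length 4. All internal vertices of these paths are new and distinct (see Figure~\ref{fig hexagon}). Choose a coloring $\tau$ of the edges of $H$ such that
$$\tau(S_{uv})=\pi(uv)\quad\text{and}\quad\tau(L_{uv})=\pi(uv)+1.$$
For example, give the required color to one edge of each path and color the other edges with 0.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\filldraw (0,0) circle (2pt) node[left]{$u$};
\filldraw (2,0) circle (2pt) node[right]{$v$};
\draw (0,0) -- (2,0);
\node at (1,0.3) {$\pi(uv)$};

\draw[->] (3,0) -- (4,0);

\draw (5,0) -- (7,0.7) -- (9,0);
\draw (5,0) -- (6,-0.7) -- (7,-0.9) -- (8,-0.7) -- (9,0);
\filldraw (5,0) circle (2pt) node[left]{$u$};
\filldraw (9,0) circle (2pt) node[right]{$v$};
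\foreach \x/\y in {7/0.7, 6/-0.7, 7/-0.9, 8/-0.7}
  \filldraw[fill=white] (\x,\y) circle (2pt);
\node at (7,1.15) {$\tau(S_{uv})=\pi(uv)$};
\node at (7,-1.4) {$\tau(L_{uv})=\pi(uv)+1$};
\end{tikzpicture}
\caption{The two paths that replace an edge $uv$.}\label{fig hexagon}
\end{figure}

The graph $H$ is connected and planar. It is bridgeless, as each of its edges lies on a hexagon $S_{uv}\cup L_{uv}$. The new vertices have degree 2, so every cycle of $H$ is a union of whole paths $S_{uv}$ and $L_{uv}$. In particular its length is even. A cycle that contains both paths of one edge is a hexagon. Any other cycle follows a cycle of $G$. As $G$ is simple, it then contains at least three of the paths and has length at least six. So Lemma~\ref{lem packing} applies. Let $f_i$ and $E_i$, for $1\le i\le 6$, be as in that lemma.

Fix an edge $uv$ of $G$. Summing $\tau(ab)+f_i(a)+f_i(b)$ over the edges $ab$ of $S_{uv}$, and then over those of $L_{uv}$, we obtain
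\begin{align}
|E_i\cap S_{uv}|&\equiv\pi(uv)+f_i(u)+f_i(v)\pmod 2,\label{eq short}\\
|E_i\cap L_{uv}|&\equiv\pi(uv)+1+f_i(u)+f_i(v)\pmod 2.\label{eq long}
\end{align}
By~(\ref{eq short}) and~(\ref{eq long}), each $E_i$ contains an odd number of edges of the hexagon $S_{uv}\cup L_{uv}$. The six sets are disjoint and the hexagon has six edges. Hence each $E_i$ contains exactly one of these edges, and each of these edges lies in exactly one $E_i$. It follows that $|E_i\cap S_{uv}|=1$ for exactly two indices $i$, while $E_i\cap S_{uv}=\emptyset$ for the other four.

For $v\in V(G)$ put $\psi(v)=(f_1(v),\dots,f_6(v))$. By~(\ref{eq short}), the vector
$$\psi(u)+\psi(v)+\pi(uv)\one$$
has weight 2 for every edge $uv$ of $G$. So $\psi(u)+\psi(v)$ has weight 2 if $\pi(uv)=0$, and weight 4 if $\pi(uv)=1$.

Both weights are even and $G$ is connected, so all vectors $\psi(v)$ have the same parity. If they are even, add $e_1$ to each of them. This does not change the sums $\psi(u)+\psi(v)$.
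\end{proof}

Next we turn distances into scalar products.

\begin{lemma}\label{lem planar}
Every 2-edge-colored planar graph has a homomorphism to $\Omega$.
\end{lemma}

\begin{proof}
It suffices to consider a connected graph $(G,\pi)$. Take $\psi$ from Lemma~\ref{lem distance}. Let $\lambda(v)\in\F$ be the residue of $(|\psi(v)|-1)/2$ modulo 2, and define
$$\phi(v)=\psi(v)+\lambda(v)\one.$$
Since $\one\in\F^6$ is even, $\phi(v)$ is odd, and so it is a vertex of $\Omega$.

Let $uv$ be an edge. The vector $\phi(u)+\phi(v)$ equals $\psi(u)+\psi(v)$ or its complement, so it has weight 2 or 4. Thus $\phi(u)$ and $\phi(v)$ are adjacent in $\Omega$. As $\psi(u)\cdot\one=\psi(v)\cdot\one=1$ and $\one\cdot\one=0$, we have
$$\phi(u)\cdot\phi(v)=\psi(u)\cdot\psi(v)+\lambda(u)+\lambda(v).$$
Let $m$ be the number of coordinates in which $\psi(u)$ and $\psi(v)$ are both 1. Then
$$\frac{|\psi(u)+\psi(v)|}{2}=\frac{|\psi(u)|-1}{2}+\frac{|\psi(v)|-1}{2}+1-m,$$
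and $m\equiv\psi(u)\cdot\psi(v)\pmod 2$. Comparing the last two displays gives
$$\phi(u)\cdot\phi(v)\equiv 1+\frac{|\psi(u)+\psi(v)|}{2}\pmod 2.$$
By Lemma~\ref{lem distance}, the right-hand side is congruent to $\pi(uv)$.
\end{proof}

To pass to $K_5$-minor-free graphs we use other coordinates on $\Omega$. Let $U=e_1^\perp\cap\one^\perp\subseteq\F^6$. The scalar product is nondegenerate on the span of $e_1$ and $\one$, so $\F^6$ is the orthogonal direct sum of this span and $U$. Hence $U$ has dimension 4 and the scalar product is nondegenerate on it. It is also alternating on $U$, since all vectors of $U$ are even.

Every odd vector can be written uniquely as $e_1+s\one+a$ with $s\in\F$ and $a\in U$. We denote this vertex of $\Omega$ by $(s,a)$. Two vertices $(s,a)$ and $(s',a')$ are adjacent if and only if $a\ne a'$, and the color of their edge is
\begin{equation}\label{eq color}
1+s+s'+a\cdot a'.
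\end{equation}

\begin{lemma}\label{lem transitive}
Let $k\in\{2,3\}$, and let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be two sequences of pairwise adjacent vertices of $\Omega$ with $x_i\cdot x_j=y_i\cdot y_j$ for all $i\ne j$. Then some color-preserving automorphism of $\Omega$ sends $x_i$ to $y_i$ for every $i$.
\end{lemma}

\begin{proof}
By~(\ref{eq color}), the following maps are color-preserving automorphisms, for every $b\in U$ and every linear isometry $A$ of $U$:
$$(s,a)\mapsto(s+1,a),\qquad(s,a)\mapsto(s+a\cdot b,\,a+b),\qquad(s,a)\mapsto(s,Aa).$$
Maps of the first two kinds can move any vertex to $(0,0)$, so we may assume that $x_1=y_1=(0,0)$. For $i\ge 2$ write $x_i=(s_i,a_i)$ and $y_i=(s_i',a_i')$. The colors of the edges to $(0,0)$ give $s_i=s_i'$. If $k=3$, the color of the third edge then gives $a_2\cdot a_3=a_2'\cdot a_3'$.

The at most two vectors $a_i$ are nonzero and distinct, hence linearly independent, and the same is true of the $a_i'$. So $a_i\mapsto a_i'$ defines an isometry between two subspaces of $U$. By Witt's extension theorem for nondegenerate alternating forms, it extends to an isometry $A$ of $U$. The map of the third kind given by $A$ is the required automorphism.
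\end{proof}

\begin{lemma}\label{lem Wagner}
Every 2-edge-coloring of the Wagner graph has a homomorphism to $\Omega$.
\end{lemma}

\begin{proof}
List the vertices as $v_1,\dots,v_8$ along the 8-cycle. Each of $v_1,\dots,v_7$ has a later neighbor, and hence at most two earlier ones. We choose the images $(s_i,a_i)$ in this order, keeping $a_1,\dots,a_7$ distinct.

Suppose that $v_i$ has $k\le 3$ earlier neighbors. By~(\ref{eq color}), each such neighbor $v_j$ prescribes the value of $s_i+a_i\cdot a_j$. These $k$ linear equations in $(s_i,a_i)$ are independent, because up to three distinct vectors of the form $(1,a_j)$ are linearly independent over $\F$. So there are $2^{5-k}$ solutions. If $k\ge1$, they have distinct second coordinates, since $a_i$ determines $s_i$. If $k=0$, all 16 second coordinates are available.

For $i\le 7$ we thus have at least eight choices for $a_i$, and at most six values to avoid. For $i=8$ we have four choices, and we only need to avoid the values at the three neighbors of $v_8$.
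\end{proof}

Now let $(G,\pi)$ be any 2-edge-colored $K_5$-minor-free graph. By Lemma~\ref{lem planar} we may assume that $G$ has at least four vertices. After adding edges with arbitrary colors, we may also assume that $G$ is edge-maximal. We argue by induction along the construction of Theorem~\ref{th Wagner}. The basic pieces have homomorphisms to $\Omega$ by Lemmas~\ref{lem planar} and~\ref{lem Wagner}.

Suppose that $G_1$ and $G_2$ have homomorphisms $\phi_1$ and $\phi_2$ to $\Omega$ and are pasted along $K$, a copy of $K_2$ or $K_3$. The two images of $K$ satisfy the hypothesis of Lemma~\ref{lem transitive}. After composing $\phi_2$ with an automorphism, the two maps agree on $K$, and their union is a homomorphism of $G_1\cup G_2$ to $\Omega$. This proves Theorem~\ref{th target}. \hfill $\square$

\section{Proof of Theorem~\ref{th inversion}}\label{sec inversion}

A homomorphism to $\Omega$ is in particular a 6-representation. Theorem~\ref{th target} and Lemma~\ref{lem representation} therefore give
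$$\idiam(\mathcal{P})\le\idiam(\mathcal{K})\le 6.$$
It remains to find a 2-edge-colored planar graph with no 5-representation. We show that adding dominating vertices raises the required dimension by two, and we apply this twice.

\begin{lemma}\label{lem hyperplane}
Let $t\ge3$ be odd and let $z\in\F^t$ be even and nonzero. Then there is a map from $z^\perp$ to $\F^{t-2}$ that preserves scalar products.
\end{lemma}

\begin{proof}
Since $t$ is odd, $z\ne\one$. After permuting coordinates we may assume that $z_1=1$ and $z_2=0$. Let $z'=e_1+e_2$ and $w=z+z'$. The vector $w$ is even, so $w\cdot w=0$, and a direct expansion shows that the linear map
$$\theta(y)=y+(y\cdot w)w$$
preserves scalar products. We have $z\cdot w=z\cdot z+z\cdot z'=1$, so $\theta(z)=z'$. Thus $\theta$ maps $z^\perp$ into $(z')^\perp$, the space of vectors whose first two coordinates are equal. On that space the first two coordinates contribute 0 to every scalar product, and we may delete them.
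\end{proof}

Let $F$ be a connected 2-edge-colored graph. To \textit{attach} $F$ at a vertex $v$ means to add two new disjoint copies $F_v^0$ and $F_v^1$ of $F$, and to join $v$ to every vertex of $F_v^\alpha$ by an edge of color $\alpha$, for $\alpha\in\F$. We define $F^+$ as follows. Start with a single vertex $r$, attach $F$ at $r$, and then attach $F$ at every vertex of $F_r^0\cup F_r^1$.

Every block of $F^+$ consists of a copy of $F$ and one vertex dominating it. Hence $F^+$ is outerplanar if $F$ is a path, and $F^+$ is planar if $F$ is outerplanar.

\begin{lemma}\label{lem lift}
Let $t\ge3$ be odd. If $F$ has no $(t-2)$-representation, then $F^+$ has no $t$-representation.
\end{lemma}

\begin{proof}
Suppose that $x$ is a $t$-representation of $F^+$. By Lemma~\ref{lem hyperplane}, no copy of $F$ in $F^+$ is mapped by $x$ into $z^\perp$ for an even nonzero vector $z$.

Let $v$ be a vertex at which $F$ has been attached. Then $x(v)\ne0$, because $v$ is incident with an edge of color 1. The copy $F_v^0$ is mapped into $x(v)^\perp$, so $x(v)$ must be odd. This applies to $r$ and to all vertices of $F_r^0\cup F_r^1$.

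Put $z=x(r)+\one$. As $t$ is odd, $z$ is even. For $v\in V(F_r^\alpha)$ we have
$$x(v)\cdot z=x(v)\cdot x(r)+x(v)\cdot\one=\alpha+1.$$
The case $\alpha=0$ shows that $z\ne0$. The case $\alpha=1$ shows that $F_r^1$ is mapped into $z^\perp$, a contradiction.
\end{proof}

Let $P$ be the path on four vertices whose edges have colors $1,0,1$ in this order. In a 1-representation of $P$, the two outer edges would force all four vertices to have value 1, contradicting the color of the middle edge. So $P$ has no 1-representation. By Lemma~\ref{lem lift}, the outerplanar graph $P^+$ has no 3-representation, and the planar graph $(P^+)^+$ has no 5-representation. By Lemma~\ref{lem representation}, $\idiam(\mathcal{P})\ge 6$. This proves Theorem~\ref{th inversion}. \hfill $\square$

\section{Proof of Theorem~\ref{th chromatic}}\label{sec chromatic}

\noindent{(a)} The graph $\Omega$ has 32 vertices, so the bound follows from Theorem~\ref{th target}.

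\medskip

\noindent{(b)} Let $(G,\pi)$ be a 2-edge-colored $K_5$-minor-free graph and let $\phi$ be a homomorphism of it to $\Omega$. Let $s(v)$ be the first coordinate of $\phi(v)$ in $\F^6$, and put $\phi'(v)=\phi(v)+s(v)\one$. Then $\phi'(v)$ is one of the 16 odd vectors with first coordinate 0. For every edge $uv$ we have $\phi'(u)+\phi'(v)\notin\{0,\one\}$ and
$$\phi'(u)\cdot\phi'(v)=\phi(u)\cdot\phi(v)+s(u)+s(v)=\pi^s(uv).$$
Thus $\phi'$ is a homomorphism of $(G,\pi^s)$ to a subgraph of $\Omega$ of order 16. \hfill $\square$

\section{Conclusion}\label{sec conclusion}

We determined the largest inversion diameter of planar graphs and of $K_5$-minor-free graphs. In particular, every oriented planar graph can be made acyclic by six inversions. For the two chromatic numbers, the bounds now stand at
$$20\le\chi_2(\mathcal{P})\le 32\qquad\text{and}\qquad 10\le\chi_s(\mathcal{P})\le 16.$$

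The lower bound in Theorem~\ref{th inversion} shows that the dimension of $\Omega$ cannot be reduced, but some of its vertices may be unnecessary. The 20 vectors of weight 3 induce in $\Omega$ the Tromp graph built from the Paley graph of order 9. This is the candidate that Ochem, Pinlou and Sen~\cite{OPS} identified for attaining their lower bounds. A positive answer to the following question would therefore give $\chi_2(\mathcal{P})=20$ and $\chi_s(\mathcal{P})=10$.

\begin{question}
Does every 2-edge-colored planar graph have a homomorphism to $\Omega$ that uses only vectors of weight 3?
\end{question}

Our argument does not control the weights of individual vectors, since adding a fixed even vector to every $\psi(v)$ preserves the conclusion of Lemma~\ref{lem distance}. An answer seems to require a way of balancing the six $T$-joins against each other.

\end{document}
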